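\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Spherically symmetric entropy solutions]
{A Short Proof of Global Existence for Isentropic Gas Dynamics with Spherical Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the isentropic Euler equations with spherical symmetry, outside a ball and in the whole space. We give a short proof of the two global existence theorems of Huang, Li and Yuan, including their time-independent bounds on the Riemann invariants. The bounds are deduced from entropy inequalities by letting an exponent tend to infinity, so the approximate solutions need not satisfy them. This allows a plain construction, in which the one-dimensional Euler flow alternates with an explicit pointwise map that produces both the source term and the wall. No parabolic system, maximum principle or lower bound of the density enters the argument. The exterior theorem is obtained for all $\gamma>1$ and with an explicit constant.
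\end{abstract}

\maketitle

\section{Introduction}

An isentropic gas in $\R^N$, $N\ge2$, is described by the Euler equations
\begin{equation}\label{euler}
\rho_t+\nabla\cdot\vec m=0,\qquad
\vec m_t+\nabla\cdot\Big(\frac{\vec m\otimes\vec m}{\rho}\Big)+\nabla p(\rho)=0,
\end{equation}
where $p(\rho)=\frac{\theta^2}{\gamma}\rho^\gamma$, $\gamma>1$ and $\theta=\frac{\gamma-1}2$. If $\rho=\rho(x,t)$ and $\vec m=m(x,t)\vec x/x$ with $x=|\vec x|$, then $v=(\rho,m)$ satisfies
\begin{equation}\label{sys}
v_t+F(v)_x=G(x,v),\qquad F(v)=\big(m,\ \rho u^2+p(\rho)\big),\quad G(x,v)=-\frac nx\,u\,v.
\end{equation}
Here $n=N-1$, and $u=m/\rho$ is the velocity. At the vacuum we put $m=u=0$. The Riemann invariants are
\[
w=u+\rho^\theta,\qquad z=u-\rho^\theta .
\]
We study \eqref{sys} on $x>1$, with a solid wall at $x=1$, and on $x>0$.

For the homogeneous system ($G=0$), bounded entropy solutions with large data and vacuum were constructed by DiPerna \cite{DiPerna}, Ding, Chen and Luo \cite{DCL}, Chen \cite{Chen86}, Lions, Perthame and Tadmor \cite{LPT}, and Lions, Perthame and Souganidis \cite{LPS}. Together these works cover all $\gamma>1$; see also \cite{CL}. Source terms were treated by fractional step difference schemes in \cite{DCL89}.

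For spherically symmetric flow the main difficulty is the $L^\infty$ estimate. The exterior problem was studied with Godunov-type schemes by Chen and Glimm \cite{CG} and Tsuge \cite{Tsuge}. Chen \cite{Chen97} found the invariant region $0\le z\le w\le M$ for outgoing flow. Huang, Li and Yuan \cite{HLY} obtained the $x$-dependent regions stated below. They design a separate viscous system for each of the two problems, apply a parabolic maximum principle with control functions, and bound the density from below by heat kernel estimates. Viscous methods of this kind were later used for nozzles \cite{CHY,Lu}. For solutions of finite energy, which need not be bounded, see \cite{LW,CP}.

Our aim is a shorter proof of both theorems of \cite{HLY}. We use their notion of solution, and we write the boundary condition out explicitly.

\begin{Definition}\label{def}
Let $\ell\ge0$. Let $v$ be a measurable function on $(\ell,\infty)\times(0,\infty)$ such that $\rho\ge0$ and $\rho,u$ are bounded on bounded sets. We call $v$ a \emph{global entropy solution} of \eqref{sys} on $x>\ell$ with data $v_0$ if
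\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\ell^\infty\big(v\Phi_t+F(v)\Phi_x+G(x,v)\Phi\big)\,dx\,dt+\int_\ell^\infty v_0\,\Phi(x,0)\,dx=0
\end{equation}
for all $\Phi\in C^1_c((\ell,\infty)\times[0,\infty))$, and
\begin{equation}\label{ent}
\eta(v)_t+q(v)_x\le\nabla\eta(v)\cdot G(x,v)
\end{equation}
in distributions for every convex weak entropy pair $(\eta,q)$ (see Section \ref{prelim}). We say that $m|_{x=\ell}=0$ if the first component of \eqref{weak} holds for all $\Phi\in C_c^1([\ell,\infty)\times[0,\infty))$.
\end{Definition}

The last condition says that the normal trace of $(\rho,m)$ on the wall vanishes in the sense of divergence-measure fields \cite{CF}.

\begin{theorem}[Excluding the origin]\label{ext}
Let $\gamma>1$, $M_2>0$, $M_1\ge2M_2$, and
\begin{equation}\label{alpha}
(1-\sqrt\theta)^2\alpha\le n\theta\le(1+\sqrt\theta)^2\alpha .
\end{equation}
Suppose that $v_0$ satisfies
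\begin{equation}\label{reg1}
\rho\ge0,\qquad w\le M_1-M_2x^{-\alpha},\qquad z\ge-M_2x^{-\alpha}
\end{equation}
for a.e.\ $x>1$. Then \eqref{sys} has a global entropy solution on $x>1$ with data $v_0$ and $m|_{x=1}=0$, and this solution satisfies \eqref{reg1} for a.e.\ $x>1$, $t>0$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{HLY}, where $1<\gamma\le3$, the range of $\alpha$ is \eqref{alpha}, and $M_1$ is sufficiently large.
\end{remark}

\begin{theorem}[Including the origin]\label{orig}
Let $\gamma>1$, $c\ge0$ and $M_3\ge0$. Suppose that $v_0$ satisfies
\begin{equation}\label{reg2}
\rho\ge0,\qquad w\le M_3x^{c\theta},\qquad z\ge0
\end{equation}
for a.e.\ $x>0$. Then \eqref{sys} has a global entropy solution on $x>0$ with data $v_0$ which satisfies \eqref{reg2} for a.e.\ $x>0$, $t>0$. In particular,
\begin{equation}\label{reg2b}
0\le\rho\le(M_3/2)^{1/\theta}x^c,\qquad 0\le m\le M_3\,\rho\,x^{c\theta}.
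\end{equation}
Moreover, \eqref{weak} holds for all $\Phi\in C^1_c([0,\infty)\times[0,\infty))$, and $(\rho,m\vec x/x)$ is a weak solution of \eqref{euler} in $\R^N$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{HLY}, together with the assertions about the origin made at the end of its proof.
\end{remark}

The main point is to prove the bounds \emph{after} passing to the limit. A weak entropy is an average of a function $g$ over the interval $[z,w]$. If $g$ is a $\kappa$-th power and the test function is the $(-\kappa)$-th power of the desired barrier, the entropy inequality becomes an $L^\kappa$ estimate, and $\kappa\to\infty$ gives the pointwise bound. The approximate solutions then need only a crude bound, which may grow with time. We obtain them on the whole line by alternating the homogeneous flow with a pointwise map. Outside the ball this map integrates the source term. Inside the ball it sets inward velocities to zero, which creates the wall in the limit. One construction serves for both theorems.

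Several ideas come from earlier work. Invariant regions were recovered from entropy inequalities in \cite{LPT} for the homogeneous system, and by Huang and Pan \cite{HP} for damped flow, with a parameter tending to infinity; see also \cite[Section 2]{SY}. Entropy inequalities give integral estimates for spherical flow in \cite{LW}. Splitting off the source is the idea of \cite{DCL89}. The barriers, and the quadratic form behind \eqref{alpha}, are those of \cite{HLY}. What we add is the weighted $L^\kappa$ estimate and the treatment of the wall.

We quote the compactness theorem for the homogeneous system and Murat's lemma, as \cite{HLY} does. We also quote the homogeneous existence theorem, from the same classical papers. None of these involves a source term, a boundary or an $x$-dependent bound, and no result of \cite{HLY} is used.

Section \ref{prelim} collects these tools. Section \ref{secext} solves the problem outside a ball of any radius and proves Theorem \ref{ext}. In Section \ref{secorig} the radius tends to zero, which gives Theorem \ref{orig}.

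\section{Preliminaries and Formulations}\label{prelim}

Write $r=\rho^\theta$. For $L>0$, the states with $|u|+r\le L$ form the compact convex set
\[
K_L=\{(\rho,m):\ \rho\ge0,\ |m|+\rho^{1+\theta}\le L\rho\}.
\]
Let $\av{\cdot}$ be the average over $s\in(-1,1)$ for the even probability density proportional to $(1-s^2)^{\frac{3-\gamma}{2(\gamma-1)}}$. The \emph{weak entropy pairs} are
\begin{equation}\label{pair}
\eta=\rho\av{g(u+rs)},\qquad q=\rho\av{(u+\theta rs)\,g(u+rs)},\qquad g\in C^2(\R),
\end{equation}
and $\eta$ is convex in $(\rho,m)$ if and only if $g$ is convex \cite{LPT}. The choices $g=1$ and $g=\xi$ give the two components of $(v,F(v))$. The choice $g=\xi^2/2$ gives the energy $\eta^*=\frac{m^2}{2\rho}+\frac{p(\rho)}{\gamma-1}$, which is strictly convex on $K_L$.

Let $D=\rho\partial_\rho$, the derivative being taken at fixed $u$. Then
\begin{equation}\label{D}
D\eta=\eta+\theta\rho\av{rs\,g'(u+rs)},\qquad \nabla\eta\cdot G=-\frac nx\,u\,D\eta .
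\end{equation}
The functions $\eta$, $q$, $D\eta$, $D^2\eta$ are $O(\rho)$ on $K_L$. Hence they are continuous on $K_L$, even after multiplication by a continuous function of $u$. Pairing $s$ with $-s$ shows that
\begin{equation}\label{Dpos}
D\eta\ge\eta\ge0\qquad\text{if $g$ is convex and nonnegative.}
\end{equation}

We say that $g$ is of \emph{wall type} if it is convex and $g'(\xi)+g'(-\xi)\le0$ for all $\xi$. In that case
\begin{equation}\label{wall}
\partial_u\eta=\rho\av{g'(u+rs)}\le\rho\av{g'(rs)}\le0\qquad\text{for }u\le0 .
\end{equation}
Examples are $\pm1$, $|\xi|^\kappa$ and $\xi_-^\kappa$ for $\kappa\ge3$, where $\xi_\pm=\max(\pm\xi,0)$.

The next two theorems, valid for all $\gamma>1$, are due to \cite{DiPerna,DCL,Chen86,LPT,LPS}; see also \cite{CL}. Up to a rescaling of $u$ and $t$, the first is stated in this form in \cite[Definition 2.1 and Theorem 2.1]{CHW}.

\begin{theorem}[Homogeneous system]\label{hom}
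For every measurable $v_0:\R\to K_L$ there is a weak solution $v:\R\times(0,\infty)\to K_L$ of $v_t+F(v)_x=0$ with data $v_0$ such that $\eta(v)_t+q(v)_x\le0$ in distributions for every convex $g$. For the energy, this inequality holds with the initial term:
\[
\iint\big(\eta^*(v)\varphi_t+q^*(v)\varphi_x\big)\,dx\,dt+\int\eta^*(v_0)\varphi(x,0)\,dx\ge0
\]
for all $0\le\varphi\in C_c^1(\R\times[0,\infty))$.
\end{theorem}

\begin{theorem}[Compactness framework]\label{cc}
Let $\Omega\subset\R^2$ be open and $v_j:\Omega\to K_L$ measurable. If $\eta(v_j)_t+q(v_j)_x$ is precompact in $H^{-1}_{loc}(\Omega)$ for every pair \eqref{pair}, then a subsequence of $v_j$ converges a.e.
\end{theorem}

We use them through three standard lemmas.

\begin{lemma}\label{compact}
Let $v_j:\Omega\to K_L$. Suppose that, for every convex $g$, we have $\eta(v_j)_t+q(v_j)_x\le\mu_j$ with measures $\mu_j$ that are locally bounded uniformly in $j$. Then a subsequence of $v_j$ converges a.e.
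\end{lemma}

\begin{proof}
The distributions $T_j=\eta(v_j)_t+q(v_j)_x$ are bounded in $W^{-1,\infty}$. For convex $g$, testing the nonnegative measure $\mu_j-T_j$ with a cutoff shows that the $T_j$ are locally uniformly bounded measures. The same is true for every $g\in C^2$, since $g$ is a difference of convex $C^2$ functions. By Murat's lemma \cite{Murat}, a sequence that is locally bounded both in measures and in $W^{-1,\infty}$ is precompact in $H^{-1}_{loc}$. So Theorem \ref{cc} applies.
\end{proof}

\begin{lemma}\label{strict}
Let $v_j$ take values in $K_L$ and converge weakly-$*$ to $v$ on an open set. If $\limsup\int\eta^*(v_j)\varphi\le\int\eta^*(v)\varphi$ for all test functions $\varphi\ge0$, then $v_j\to v$ in $L^1_{loc}$.
\end{lemma}

\begin{proof}
Any Young measure $\nu$ of the sequence has barycenter $v$ and satisfies $\int\eta^*d\nu\le\eta^*(v)$ a.e. By strict convexity, $\nu=\delta_v$.
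\end{proof}

\begin{lemma}\label{step}
The solution in Theorem \ref{hom} can be defined at every time, with values in $K_L$ and $v(\cdot,0)=v_0$, so that
\begin{equation}\label{onestep}
\Big[\int_\R\eta(v)\varphi\,dx\Big]_{t=0}^{t=\tau}\le\int_0^\tau\!\!\int_\R\big(\eta(v)\varphi_t+q(v)\varphi_x\big)\,dx\,dt
\end{equation}
for all $\tau>0$, all convex $g$ and all $0\le\varphi\in C_c^1(\R\times[0,\tau])$.
\end{lemma}

\begin{proof}
By the equation, $v$ has a representative that is weakly-$*$ continuous in $t$. Its values lie in $K_L$ because $K_L$ is closed and convex. In the energy inequality, multiply $\varphi$ by a cutoff that falls from $1$ to $0$ on $[\tau-\delta,\tau]$, and let $\delta\to0$. Convex integral functionals are weakly lower semicontinuous, so we get \eqref{onestep} for $\eta^*$. Lemma \ref{strict} then gives $v(\cdot,t)\to v_0$ in $L^1_{loc}$ as $t\to0$. Hence the inequality for every convex $g$ holds with the initial term, and the same cutoff gives \eqref{onestep}.
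\end{proof}

\section{Proof of Theorem \ref{ext}}\label{secext}

We prove the following statement, which is also used for Theorem \ref{orig}.

\begin{theorem}\label{general}
Let $\ell>0$ and $M\ge0$, and let $\alpha$ satisfy \eqref{alpha}. Put $\psi(x)=M(\ell/x)^\alpha$. Let $\phi\in C^1([\ell,\infty))$ be positive and nondecreasing, with $\phi(\ell)\ge M$ and $\phi'/\phi$ bounded. Suppose that $v_0$ takes values in some $K_{L_0}$ and satisfies
\begin{equation}\label{region}
z\ge-\psi(x),\qquad w\le\phi(x)\qquad\text{a.e.}
\end{equation}
Then \eqref{sys} has a global entropy solution on $x>\ell$ with data $v_0$ and $m|_{x=\ell}=0$ that satisfies \eqref{region}.
\end{theorem}

We first truncate the coefficient $nu/x$ of the source, replacing it by
\[
b(x,u)=\frac nx\max(u,-M).
\]
Call $v$ a \emph{truncated solution} if the following two conditions hold.
\begin{itemize}
\item[(i)] For each $T$, $v$ takes values in some $K_L$ on $(\ell,\infty)\times(0,T)$.
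\item[(ii)] For convex $g$ and $0\le\varphi\in C_c^1(\R\times[0,\infty))$,
\begin{equation}\label{trunc}
\int_0^\infty\!\!\int_\ell^\infty\big(\eta\varphi_t+q\varphi_x-b\,D\eta\,\varphi\big)\,dx\,dt+\int_\ell^\infty\eta(v_0)\varphi(x,0)\,dx\ge0,
\end{equation}
provided that $\varphi$ is supported in $x>\ell$ or $g$ is of wall type.
\end{itemize}
We show that every truncated solution satisfies \eqref{region}, so that the truncation is inactive. Then we construct one. All estimates are made on an arbitrary interval $[0,T]$. Constants may depend on $T$, but not on the parameters $\kappa$ and $\tau$ below.

\subsection{Uniform bound estimate}

\begin{proposition}\label{bounds}
Under the assumptions of Theorem \ref{general}, every truncated solution satisfies \eqref{region}.
\end{proposition}

\begin{proof}
Let $g$ be of wall type, and let $0\le\omega\in C^1([\ell,\infty))$ with $\omega,\omega'\in L^1$. Approximating $\mathbf 1_{[0,t]}\,\omega$ by test functions in \eqref{trunc}, we get for a.e.\ $t$
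\begin{equation}\label{E}
E(t):=\int_\ell^\infty\eta(v)\,\omega\,dx\le E_0+\int_0^t\!\!\int_\ell^\infty\big(q\,\omega'-b\,D\eta\,\omega\big)\,dx\,dt',
\end{equation}
where $E_0=\int_\ell^\infty\eta(v_0)\omega\,dx$. Let $\kappa\ge3$.

\emph{The bound for $z$.} Take $g=\xi_-^\kappa$ and $\omega=(x/\ell)^{\alpha\kappa}e^{-x}$. By the assumption on the data, $E_0\le CM^\kappa$. Put $R=-rs$ and $y=-(u+rs)$, so that $u=R-y$. Then \eqref{pair} and \eqref{D} read
\[
\eta=\rho\av{y_+^\kappa},\qquad q=\rho\av{((1-\theta)R-y)\,y_+^\kappa},\qquad D\eta=\eta+\kappa\theta\rho\av{R\,y_+^{\kappa-1}}.
\]
Therefore
\begin{equation}\label{identity}
\alpha\kappa\,q-nu\,D\eta=-nu\,\eta-\kappa\rho\,\av{y_+^{\kappa-1}Q(R,y)},
\end{equation}
where
\[
Q(R,y)=n\theta R^2-\big(n\theta+(1-\theta)\alpha\big)Ry+\alpha y^2 .
\]
The discriminant of $Q$ equals
\[
\big((1+\sqrt\theta)^2\alpha-n\theta\big)\big((1-\sqrt\theta)^2\alpha-n\theta\big).
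\]
It is nonpositive by \eqref{alpha}, so $Q\ge0$. Since $b\ge nu/x$ and $D\eta\ge0$ by \eqref{Dpos}, it follows that
\[
q\,\omega'-b\,D\eta\,\omega\le\Big(-q+\frac{\alpha\kappa\,q-nu\,D\eta}{x}\Big)\omega\le\Big(-q-\frac nx\,u\,\eta\Big)\omega\le C\eta\,\omega .
\]
The last step uses $|q|\le\max(1,\theta)L\,\eta$ and $|u|\le L$. Gronwall's inequality gives $E(t)\le CM^\kappa$, and hence
\[
\int_0^T\!\!\int_\ell^\infty\Big\langle\big[(x/\ell)^\alpha(u+rs)_-\big]^\kappa\Big\rangle\,\rho\,e^{-x}\,dx\,dt\le CM^\kappa .
\]
Take the $\kappa$-th root and let $\kappa\to\infty$. For a.e.\ $(x,t)$ with $\rho>0$ we obtain $u+rs\ge-\psi$ for a.e.\ $s\in(-1,1)$, that is, $z\ge-\psi$.

\emph{The bound for $w$.} Take $g=|\xi|^\kappa$ and $\omega=\phi^{-\kappa}e^{-x}$. Then $-C\kappa\,\omega\le\omega'\le0$. Also $E_0\le C$, because $\psi\le M\le\phi$.

Where $u\ge0$, we have $b\ge0$ and $D\eta\ge0$. Moreover,
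\[
q=u\eta+\theta\rho r\av{s|u+rs|^\kappa}\ge0,
\]
since $|u+rs|\ge|u-rs|$ for $s\ge0$. So the integrand on the right of \eqref{E} is nonpositive there.

Where $u<0$, the first step gives $|u|+r=-z\le M\le\phi$. Thus $|q|\le C\phi^\kappa$ and $|b\,D\eta|\le C\kappa\phi^\kappa$, and the integrand is at most $C\kappa e^{-x}$.

Hence $E(t)\le C\kappa$, and
\[
\int_0^T\!\!\int_\ell^\infty\Big\langle\Big|\frac{u+rs}{\phi}\Big|^\kappa\Big\rangle\,\rho\,e^{-x}\,dx\,dt\le C\kappa .
\]
Letting $\kappa\to\infty$ as before gives $w\le\phi$ where $\rho>0$. At the vacuum, \eqref{region} is trivial.
\end{proof}

\subsection{Approximate solutions}

Fix $0<\tau\le1$ and put $t_k=k\tau$. Extend $v_0$ by zero to $x<\ell$, and let $v_0^+=v_0$. Given $v_k^+$, let $v^\tau$ on $\R\times[t_k,t_{k+1})$ be a solution of the homogeneous system with data $v_k^+$, as in Lemma \ref{step}. Let $v_{k+1}^-$ be the value of this solution at time $t_{k+1}$. Define $v_{k+1}^+$ from $v_{k+1}^-$ by the pointwise map
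\begin{equation}\label{map}
(\rho,u)\longmapsto
\begin{cases}
\big(\rho\,e^{-\tau b(x,u)},\ u\big),& x>\ell,\\
(\rho,\ u_+),& x<\ell .
\end{cases}
\end{equation}

The homogeneous flow preserves every $K_L$, and \eqref{map} multiplies $|u|+r$ by at most $e^{\tau\theta nM/\ell}$. So up to time $T$ all these functions take values in $K_L$, with $L=L_0e^{\theta nMT/\ell}$.

Let $g$ be convex and $0\le\varphi\in C_c^1(\R\times[0,\infty))$. Summing \eqref{onestep} over the time steps gives
\begin{equation}\label{sum}
\iint\big(\eta(v^\tau)\varphi_t+q(v^\tau)\varphi_x\big)dx\,dt+\int\eta(v_0)\varphi(x,0)\,dx+\sum_{k\ge1}\int J_k\,\varphi(x,t_k)\,dx\ge0,
\end{equation}
where $J_k=\eta(v_k^+)-\eta(v_k^-)$. By Taylor's formula and by \eqref{wall}, respectively,
\begin{align}
J_k&=-\tau\,(b\,D\eta)(x,v_k^-)+O(\tau^2)&&\text{for }x>\ell,\label{Jout}\\
J_k&\le0&&\text{for $x<\ell$, if $g$ is of wall type.}\label{Jin}
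\end{align}

\subsection{Strong convergence outside the ball}

By \eqref{sum} and \eqref{Jout}, on $x>\ell$, $t>0$ we have
\[
\eta(v^\tau)_t+q(v^\tau)_x\le\sum_{k\ge1}J_k\,\delta_{t=t_k},
\]
and the measures on the right are locally bounded uniformly in $\tau$. By Lemma \ref{compact} and a diagonal argument in $T$, there is a sequence $\tau\to0$ along which $v^\tau\to v$ a.e.\ on $x>\ell$. The limit satisfies (i).

The values $v_k^-$ converge as well. To see this, put $\hat v^\tau=v_{k+1}^-$ for $t_k\le t<t_{k+1}$, and let $\varphi\ge0$ be supported in $x>\ell$. Apply \eqref{onestep} on $[t_k,t_{k+1}]$ with the test function $(t-t_k)\varphi$, and sum over $k$. This gives
\[
\iint\eta(\hat v^\tau)\varphi\,dx\,dt\le\iint\eta(v^\tau)\varphi\,dx\,dt+O(\tau).
\]
The choices $\eta=\pm\rho,\pm m$ show that $\hat v^\tau\rightharpoonup v$. The choice $\eta=\eta^*$ and Lemma \ref{strict} then show that $\hat v^\tau\to v$ in $L^1_{loc}$. By \eqref{Jout} and bounded convergence, for every $\varphi\in C_c^1(\R\times[0,\infty))$,
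\begin{equation}\label{source}
\sum_{k\ge1}\int_\ell^\infty J_k\,\varphi(x,t_k)\,dx\longrightarrow-\int_0^\infty\!\!\int_\ell^\infty(b\,D\eta)(x,v)\,\varphi\,dx\,dt .
\end{equation}

\subsection{Vacuum inside the ball}

Pass to a subsequence such that $v^\tau\rightharpoonup(\bar\rho,\bar m)\in K_L$ weakly-$*$ on $x<\ell$. We claim that $\bar\rho=0$.

Let $\varphi\ge0$ be supported in $x<\ell$, where $m_k^+\ge0$ by construction. Apply \eqref{onestep} with $\eta=-m$ and the test function $(t_{k+1}-t)\varphi$:
\[
0\le\tau\int m_k^+\varphi(x,t_k)\,dx\le\int_{t_k}^{t_{k+1}}\!\!\int m^\tau\varphi\,dx\,dt+O(\tau^2).
\]
Summing over $k$ and letting $\tau\to0$, we find $0\le\bar m\le L\bar\rho$.

The map \eqref{map} does not change $\rho$ on $x<\ell$. So \eqref{sum} with $g=\pm1$ gives $\bar\rho_t+\bar m_x=0$ there, with zero initial data. The weight $\zeta=(\ell-x)e^x$ belongs to $W_0^{1,1}(-\infty,\ell)$ and satisfies $\zeta'\le\zeta$. Hence, for a.e.\ $t$,
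\[
\int_{-\infty}^\ell\bar\rho\,\zeta\,dx=\int_0^t\!\!\int_{-\infty}^\ell\bar m\,\zeta'\,dx\,dt'\le L\int_0^t\!\!\int_{-\infty}^\ell\bar\rho\,\zeta\,dx\,dt' .
\]
Gronwall's inequality proves the claim. Since $\rho^\tau\ge0$ and $|\eta|+|q|\le C\rho$, we conclude that
\begin{equation}\label{vac}
\eta(v^\tau),\ q(v^\tau)\to0\qquad\text{in }L^1_{loc}\big((-\infty,\ell]\times[0,\infty)\big).
\end{equation}

\subsection{Entropy solution}

Let $g$ and $\varphi$ be as in (ii). The part of the sum in \eqref{sum} that comes from $x<\ell$ is zero if $\varphi$ is supported in $x>\ell$. It is nonpositive by \eqref{Jin} if $g$ is of wall type. In either case it can be dropped. Letting $\tau\to0$ and using \eqref{source} and \eqref{vac}, we obtain \eqref{trunc}. Thus $v$ is a truncated solution.

By Proposition \ref{bounds}, $v$ satisfies \eqref{region}. In particular $u\ge z\ge-M$, so $-b\,D\eta=\nabla\eta\cdot G$ by \eqref{D}. Now \eqref{trunc} gives \eqref{ent}, and the choices $g=\pm1,\pm\xi$ give \eqref{weak}. Since $g=\pm1$ are of wall type, we also have $m|_{x=\ell}=0$. This proves Theorem \ref{general}.

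Theorem \ref{ext} is the case $\ell=1$, $M=M_2$, $\phi=M_1-M_2x^{-\alpha}$. The condition $\phi(1)\ge M$ is exactly $M_1\ge2M_2$, and the data take values in $K_{M_1}$. \qed

\section{Proof of Theorem \ref{orig}}\label{secorig}

\subsection{Entropy solution}

If $M_3=0$, then $v_0=0$ and we take $v=0$. Otherwise, for $j\ge2$, apply Theorem \ref{general} with
\[
\ell=1/j,\qquad M=0,\qquad \alpha=\frac{n\theta}{(1+\sqrt\theta)^2},\qquad \phi=M_3x^{c\theta},
\]
and with the data $v_0\mathbf 1_{\{x<j\}}$. We obtain entropy solutions $v_j$ on $x>1/j$ that satisfy \eqref{reg2}.

On each compact subset of $(0,\infty)\times[0,\infty)$, the $v_j$ with $j$ large take values in a fixed $K_L$, and the right side of \eqref{ent} is uniformly bounded. By Lemma \ref{compact} and a diagonal argument, a subsequence converges a.e.\ to a function $v$ satisfying \eqref{reg2}. Dominated convergence gives \eqref{weak} and \eqref{ent}. Finally, \eqref{reg2b} follows from $r=(w-z)/2$ and $z\le u\le w$.

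\subsection{Test functions containing the origin}

For $0<x<1$ we have $0\le r\le u\le M_3$, and hence
\[
|F(v)|\le Cm,\qquad |G(x,v)|\le Cm/x .
\]
Let $0\le\chi\in C_c^1([0,\infty))$ equal $1$ on $[0,T]$, and put $h(x)=x^n\int m\chi\,dt$. The mass equation reads $(x^n\rho)_t+(x^nm)_x=0$, so $|h'|\le Cx^n$ on $(0,1)$. Also $h(0+)=0$, since $m$ is bounded there. Therefore
\[
\int_0^Tm(x,t)\,dt\le Cx\qquad\text{for a.e. }x\in(0,1).
\]
It follows that $G$ is integrable up to $x=0$, and that cutting a test function off on $x<\delta$ changes the left side of \eqref{weak} by $O(\delta)$. So \eqref{weak} holds for all $\Phi\in C_c^1([0,\infty)\times[0,\infty))$.

Given scalar and vector test functions $\Psi$ and $\vec\Psi$ on $\R^N\times[0,\infty)$, use
\[
\Phi=x^n\int_{S^{N-1}}\Psi(x\sigma,t)\,d\sigma
\qquad\text{and}\qquad
\Phi=x^n\int_{S^{N-1}}\vec\Psi(x\sigma,t)\cdot\sigma\,d\sigma
\]
in the first and second components of \eqref{weak}, respectively. The result is the weak form of \eqref{euler} in polar coordinates. This completes the proof of Theorem \ref{orig}. \qed

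\end{document}
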